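\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{A Short Proof of the Tight Ratio of the Coordinate-wise Median\\
under $L_p$-norm Social Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the coordinate-wise median (CM) mechanism for placing a facility in
the Euclidean plane. Chan, Lin and Wang, and independently Hastings, proved that
its approximation ratio under the $L_p$-norm social cost is $\sqrt2$ for
$1\le p\le2$ and $2^{1-1/p}$ for $2\le p\le+\infty$, which settled a conjecture
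of Goel and Hann-Caruthers. Both proofs double the profile if its size is odd,
give artificial signs to tied coordinates, and match agents across opposite
quadrants.

We prove the same theorem with none of these steps. Each agent splits the vector
from the median to the optimum into two parts. One inner product and one
counting identity then give the bound through a single chain of three
inequalities, for every $p$ and every number of agents. The same split recovers
in a few lines the known planar bounds for $\ell_q$ distances and for symmetric
monotone norm objectives.
\end{abstract}

\section{Introduction}

In \emph{approximate mechanism design without money} \cite{PT13}, a planner
optimizes over data held by self-interested agents and cannot pay them to be
honest. The planner therefore commits to a \emph{strategyproof} rule, under
which lying never helps, and the rule is judged by its worst-case loss against
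the optimum.

\paragraph{Facility Location in $\R$.}
The standard example is to place one facility on a line, with every agent
wanting it nearby. The median of the reports is strategyproof. Feigenbaum,
Sethuraman and Ye \cite{FSY17} showed that its approximation ratio is
$2^{1-1/p}$ when the social cost is the $L_p$-norm of the agents' distances.

\paragraph{Our Study: Euclidean Facility Location in $\R^2$.}
In the plane one takes a median in each coordinate. Meir \cite{Meir19} proved
that this is a $\sqrt2$-approximation for $p=1$. Goel and Hann-Caruthers
\cite{GH23} proved that no deterministic anonymous strategyproof mechanism has a
smaller ratio, whatever the value of $p$. For $p\ge2$ they placed the ratio in
$[2^{1-1/p},2^{3/2-2/p}]$ and conjectured that the left endpoint is the truth.
Chan, Lin and Wang \cite{CLW26} and Hastings \cite{Has26} then found the ratio
for all $p$. Like the argument on the line, their proofs arrange the agents in
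pairs, and the profile must be prepared before the pairs can be formed. This
leads to the following question.

\begin{quote}
\emph{Can the tight ratio be derived directly on the given profile, by one
argument for all $p$?}
\end{quote}

\subsection{Our Contributions}

We give such a derivation. The mechanism is the following.

\begin{mechanism}[Coordinate-wise Median]
On reports $\x=(x_1,\dots,x_n)$ with $x_i=(x_{i,1},x_{i,2})\in\R^2$, return the
point $\CM(\x)$ whose $j$-th coordinate is the $\lceil n/2\rceil$-th smallest of
$x_{1,j},\dots,x_{n,j}$, for $j=1,2$.
\end{mechanism}

Write $\alpha_p(\CM)$ for its approximation ratio under the $L_p$-norm social
cost. We reprove the main theorem of Chan, Lin and Wang
\cite[Theorem~1]{CLW26} in full.

\begin{theorem}[\cite{CLW26,Has26}]\label{thm:main}
In the Euclidean plane,
\[
  \alpha_p(\CM)=2^{1-\frac1{\max\{p,2\}}}=
  \begin{cases}
    \sqrt2, & 1\le p\le 2,\\[3pt]
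    2^{1-\frac1p}, & 2\le p\le+\infty.
  \end{cases}
\]
The upper bound holds for every number $n$ of agents, and it is attained for
every even $n$.
\end{theorem}

Here is the idea. Put the median at the origin and let $z$ be any other
location. Agent $i$ writes $z=u_i+v_i$, where $u_i$ consists of the coordinates
in which $z$ points toward the agent and $v_i$ consists of the rest. The agent
can reach the median by way of $u_i$, in two legs of lengths $\|x_i-u_i\|$ and
$\|u_i\|$. The median property says that the $u_i$ are on the whole no longer
than the $v_i$, so we may charge $\|v_i\|$ for the second leg. The two lengths
are now the sides of a right or obtuse angle whose opposite side is
$\|x_i-z\|$.

\paragraph{Comparison.}
Table~\ref{tab:compare} lists the steps that disappear. The earlier proofs are
also elementary, and we use the same analytic tools: the triangle inequality,
the obtuse-angle inequality, and the comparison of power means. The saving is
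that no auxiliary profile, sign assignment or matching has to be built. The
one-dimensional median inequality, which \cite{CLW26} proves by a second pairing
in order to treat $p\le2$, is not needed either.

\begin{table}[!htb]
\centering
\small
\caption{Steps in the proofs of the upper bound in Theorem~\ref{thm:main}.}
\label{tab:compare}
\medskip
\begin{tabular}{lccc}
\toprule
 & Chan et al.\ \cite{CLW26} & Hastings \cite{Has26} & This paper\\
\midrule
Doubling the profile for odd $n$ & yes & yes & no\\
Artificial signs for ties & yes & yes & no\\
Matching opposite quadrants & yes & yes & no\\
The ranges $p\le2$ and $p\ge2$ & two proofs & two cases of a lemma & one chain\\
\bottomrule
\end{tabular}
\end{table}

\medskip
\emph{Organization.} Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:cm} proves Theorem~\ref{thm:main}. Section~\ref{sec:ext}, which
that proof does not use, treats other distances and objectives.

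\subsection{Additional Related Work}

\paragraph{Arguments by Pairing.}
Pairing agents on opposite sides of the median is the method of \cite{FSY17} on
the line. Its planar form in \cite{CLW26,Has26} rests on the observation that,
after doubling and tie-breaking, opposite quadrants hold equally many agents.
Our count \eqref{eq:count} is the inequality form of their observation, valid on
an arbitrary profile.

\paragraph{Arguments Agent by Agent.}
Gravin and Jia \cite{GJ25} study $p=1$ in any dimension by optimizing each
agent's position within its orthant. The lengths $\|u_i\|$ and $\|v_i\|$ already
appear in their solution, as $\Delta_S^{1/q}$ and $\Delta_{\bar S}^{1/q}$, and
the idea of dividing the coordinates of the optimum according to an agent's
signs is theirs. They go on to relax the median constraint and obtain about
$1.547$ for Euclidean distances. Hastings \cite{Has26} extends that method to
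general $p$ in higher dimensions, but turns to pairing for the tight planar
bound. Our contribution is to notice that in the plane these lengths can be
compared directly (Lemma~\ref{lem:count}), after which nothing is left to
optimize.

Song \cite{Song26} also argues agent by agent, with half-plane correction terms
that disappear on summation. For $1<p<2$ this gives a finer inequality, which
implies the bound $\sqrt2$ and determines the ratio of the randomly rotated
median. That argument needs an auxiliary function and calculus estimates, and it
does not address $p>2$.

\section{Preliminaries}\label{sec:prelim}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the Euclidean norm and inner
product. For a profile $\x\in(\R^2)^n$ and a location $y\in\R^2$, the
\emph{$L_p$-norm social cost} is
\[
  \SC_p(\x,y)=\Bigl(\sum_i\|x_i-y\|^p\Bigr)^{\frac1p}\quad(1\le p<+\infty),
  \qquad
  \SC_{+\infty}(\x,y)=\max_i\|x_i-y\|.
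\]
Put $\OPT_p(\x)=\min_y\SC_p(\x,y)$. The \emph{approximation ratio}
$\alpha_p(\CM)$ is the supremum of $\SC_p(\x,\CM(\x))/\OPT_p(\x)$ over all $n$
and all profiles with $\OPT_p(\x)>0$.

The upper bound uses one property of the mechanism, which is immediate from its
definition.
\begin{quote}
\emph{Median property.} In each coordinate, at most $n/2$ agents lie strictly
above $\CM(\x)$ and at most $n/2$ lie strictly below it.
\end{quote}

We also use two textbook inequalities. For $a,b\ge0$, $1\le p<+\infty$ and
$r=\max\{p,2\}$,
\begin{align}
  (a+b)^p&\le 2^{p-1}\,(a^p+b^p),\label{eq:convex}\\
  a^p+b^p&\le 2^{1-\frac pr}\,(a^2+b^2)^{\frac p2}.\label{eq:norms}
\end{align}
Both can be read off from
\[
  \frac{a+b}2
  \le\Bigl(\frac{a^p+b^p}2\Bigr)^{\frac1p}
  \le\Bigl(\frac{a^r+b^r}2\Bigr)^{\frac1r}
  \le 2^{-\frac1r}(a^2+b^2)^{\frac12},
\]
which holds because power means increase with the exponent ($1\le p\le r$) and
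$\ell_r$-norms decrease with it ($r\ge2$).

\section{Coordinate-wise Median Mechanism}\label{sec:cm}

Fix a profile $\x$, translate it so that $\CM(\x)=0$, and let
$z=(z_1,z_2)\in\R^2$ be arbitrary. The \emph{type} of agent $i$ is the set
\[
  J_i=\{\,j\in\{1,2\}: x_{i,j}z_j>0\,\}.
\]
Let $u_i$ be the vector that equals $z$ on the coordinates in $J_i$ and is zero
elsewhere, and let $v_i=z-u_i$. We prove one fact about a single agent and one
about the whole population, and then combine them.

\begin{lemma}\label{lem:angle}
Every agent $i$ satisfies $\|x_i-u_i\|^2+\|v_i\|^2\le\|x_i-z\|^2$.
\end{lemma}

\begin{proof}
We have $x_i-z=(x_i-u_i)-v_i$ and
$\langle x_i-u_i,v_i\rangle=\sum_{j\notin J_i}x_{i,j}z_j\le0$.
\end{proof}

\begin{lemma}\label{lem:count}
For $1\le p<+\infty$, we have $\sum_i\|u_i\|^p\le\sum_i\|v_i\|^p$.
\end{lemma}

\begin{proof}
Let $n_0,n_1,n_2,n_{12}$ count the agents of types
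$\emptyset,\{1\},\{2\},\{1,2\}$. For these types $u_i$ equals $0$, $(z_1,0)$,
$(0,z_2)$, $z$, and $v_i$ runs through the same list backward. By the median
property, each $j$ belongs to $J_i$ for at most half of the agents. Thus
$n_{12}+n_1\le n_0+n_2$ and $n_{12}+n_2\le n_0+n_1$, that is,
\begin{equation}\label{eq:count}
  |n_1-n_2|\le n_0-n_{12}.
\end{equation}
Since also $\bigl||z_1|^p-|z_2|^p\bigr|\le\|z\|^p$, we get
\[
  \sum_i\bigl(\|v_i\|^p-\|u_i\|^p\bigr)
  =(n_0-n_{12})\,\|z\|^p-(n_1-n_2)\bigl(|z_1|^p-|z_2|^p\bigr)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For finite $p$ and $r=\max\{p,2\}$,
\begin{align*}
  \sum_i\|x_i\|^p
  &\le 2^{p-1}\sum_i\bigl(\|x_i-u_i\|^p+\|u_i\|^p\bigr)
     &&\text{by the triangle inequality and \eqref{eq:convex}}\\
  &\le 2^{p-1}\sum_i\bigl(\|x_i-u_i\|^p+\|v_i\|^p\bigr)
     &&\text{by Lemma~\ref{lem:count}}\\
  &\le 2^{p-\frac pr}\sum_i\|x_i-z\|^p
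     &&\text{by \eqref{eq:norms} and Lemma~\ref{lem:angle}.}
\end{align*}
Hence $\SC_p(\x,\CM(\x))\le2^{1-1/r}\,\SC_p(\x,z)$. Letting $p\to+\infty$ with
$\x$ and $z$ fixed gives the factor $2$ for $p=+\infty$. As $z$ is arbitrary,
the upper bound follows.

For the lower bound we use the two-point instances of \cite{CLW26}. If two
agents are at $(1,0)$ and $(0,1)$, then CM returns the origin at cost $2^{1/p}$,
while their midpoint costs $2^{1/p}/\sqrt2$. If they are at $(0,0)$ and $(1,1)$,
then CM returns the origin at cost $\sqrt2$, while their midpoint again costs
$2^{1/p}/\sqrt2$. So $\alpha_p(\CM)\ge\max\{\sqrt2,2^{1-1/p}\}$ for all
$1\le p\le+\infty$. Placing $n/2$ agents at each point gives the same ratios for
every even $n$.
\end{proof}

\section{Other Distances and Objectives}\label{sec:ext}

Two further known results follow from the same vectors $u_i$ and $v_i$. We keep
the notation of Section~\ref{sec:cm}.

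\begin{theorem}[Hastings \cite{Has26}]\label{thm:lq}
Let $1\le p,q\le+\infty$. If distances in $\R^2$ are measured in the
$\ell_q$-norm, then the approximation ratio of CM under the $L_p$-norm social
cost is $2^{1-1/\max\{p,q\}}$.
\end{theorem}

\begin{proof}
First let $p$ and $q$ be finite. In each coordinate,
\[
  |x_{i,j}-u_{i,j}|+|v_{i,j}|=|x_{i,j}-z_j|.
\]
Indeed, for $j\in J_i$ we have $u_{i,j}=z_j$ and $v_{i,j}=0$, while for
$j\notin J_i$ we have $u_{i,j}=0$, $v_{i,j}=z_j$ and $x_{i,j}z_j\le0$. As
$a^q+b^q\le(a+b)^q$ for $a,b\ge0$, this gives
$\|x_i-u_i\|_q^q+\|v_i\|_q^q\le\|x_i-z\|_q^q$, which replaces
Lemma~\ref{lem:angle}. The proof of Lemma~\ref{lem:count} applies unchanged to
$\|\cdot\|_q$. With $r=\max\{p,q\}$, the proof of \eqref{eq:norms} gives
$a^p+b^p\le2^{1-p/r}(a^q+b^q)^{p/q}$. The chain in Section~\ref{sec:cm} now
yields the factor $2^{1-1/r}$. Infinite $p$ or $q$ follows by taking limits with
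$\x$ and $z$ fixed. The two instances above give the lower bounds $2^{1-1/q}$
and $2^{1-1/p}$.
\end{proof}

We return to Euclidean distances and write $D(\x,y)=(\|x_i-y\|)_{i=1}^n$. A norm
$g$ on $\R^n$ is \emph{symmetric} if it is invariant under permutations and sign
changes of the coordinates. It is \emph{monotone} if
$0\le\mathbf a\le\mathbf b$ coordinatewise implies
$g(\mathbf a)\le g(\mathbf b)$. The earlier proofs of the next result combine
pairing with a majorization theorem; here neither is needed.

\begin{theorem}[\cite{CLW26,Has26}]\label{thm:sym}
For every symmetric monotone norm $g$, every profile $\x\in(\R^2)^n$ and every
$z\in\R^2$, we have $g(D(\x,\CM(\x)))\le2\,g(D(\x,z))$.
\end{theorem}

\begin{proof}
Put $\mathbf a=(\|x_i-u_i\|)_i$, $\mathbf b=(\|u_i\|)_i$ and
$\mathbf c=(\|v_i\|)_i$. For any nondecreasing $\varphi:[0,\infty)\to\R$, the
computation in Lemma~\ref{lem:count} and \eqref{eq:count} give
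\[
  \sum_i\bigl(\varphi(c_i)-\varphi(b_i)\bigr)
  =(n_0-n_{12})\bigl(\varphi(\|z\|)-\varphi(0)\bigr)
   -(n_1-n_2)\bigl(\varphi(|z_1|)-\varphi(|z_2|)\bigr)\ge0.
\]
Take $\varphi$ to be the indicator of $[t,\infty)$, where $t$ is the $k$-th
largest entry of $\mathbf b$. It follows that the $k$-th largest entry of
$\mathbf c$ is at least $t$. This holds for every $k$, so
$g(\mathbf b)\le g(\mathbf c)$. The triangle inequality gives
$D(\x,0)\le\mathbf a+\mathbf b$, and Lemma~\ref{lem:angle} gives
$\mathbf a,\mathbf c\le D(\x,z)$. Therefore
\[
  g(D(\x,0))\le g(\mathbf a)+g(\mathbf b)\le g(\mathbf a)+g(\mathbf c)
  \le2\,g(D(\x,z)).\qedhere
\]
\end{proof}

\section{Conclusion}

We have derived the tight ratio of the coordinate-wise median in the plane from
one inner product and one count, with no preparation of the profile. The
randomized mechanisms that are also analyzed in \cite{CLW26} are outside the
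scope of this paper.

Lemma~\ref{lem:count} is the only step of the upper bound that uses the median
property, and the only one that uses the dimension. Some planar step is
unavoidable. In $\R^3$, put four agents at the three standard basis vectors and
at $\frac95(1,1,1)$. Then CM returns the origin, whose maximum cost is
$\frac95\sqrt3>2\sqrt2$, whereas $(1,1,1)$ has maximum cost $\sqrt2$. It would
be interesting to find a substitute for Lemma~\ref{lem:count} that gives the
exact ratio in each fixed dimension $d\ge3$.

\end{document}
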